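\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbf R}
\renewcommand{\H}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\Db}{\overline{\mathbf D}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\OO}{O}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give short proofs of the four main results of Duchesne on the Polish group of isometries of the separable infinite dimensional hyperbolic space:
\begin{itemize}
\item it has automatic continuity;
\item its topology is minimal;
\item its Furstenberg boundary is the Hilbert ball with the weak topology;
\item its universal minimal flow is a completed suspension of that of $\R$.
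\end{itemize}
The first two are proved from scratch, simultaneously for the isometry group of the Hilbert space. In particular, Tsankov's automatic continuity theorem for the orthogonal group is reproved instead of being used. The last two rely only on the Gromov--Milman fixed point theorem.
\end{abstract}

\title[Isometries of the infinite dimensional hyperbolic space]{Short proofs for the Polish group of isometries of the infinite dimensional hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hyperbolic and Euclidean isometries}
Let $\cH$ be a real separable Hilbert space of infinite dimension and let $\H$ be the real hyperbolic space of the same dimension. Pointwise convergence makes $G=\Isom(\H)$ and $\Isom(\cH)$ into Polish groups. The four main results of Duchesne's study of these groups \cite{Du} are Theorems \ref{fur}--\ref{min} below. The statements are his, and our purpose is to simplify their proofs. We do not revisit the other topics of \cite{Du}, such as horicompactifications and conjugacy classes.

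No result of \cite{Du} is assumed. Apart from textbook facts, we use one theorem, and only in Lemma \ref{fix}.

\begin{thm*}[Gromov--Milman \cite{GM}]
Every continuous action of the orthogonal group $\OO(\cH)$, with the strong operator topology, on a non-empty compact Hausdorff space has a fixed point.
\end{thm*}

\subsection{Flows}
A non-empty compact Hausdorff space with a continuous action is called a \emph{flow}. It is \emph{minimal} if all orbits are dense, \emph{proximal} if the orbit closure of each pair of points meets the diagonal, and \emph{strongly proximal} if the orbit closure of each Radon probability measure contains a Dirac mass. Strong proximality implies proximality. In each of the three classes of minimal flows there is, up to isomorphism, exactly one \emph{universal} flow, which maps equivariantly onto all the others \cite{Gl}.

Through the Klein model, $G$ acts on the closed unit ball $\Db$ of $\cH$, which we equip with the weak topology.

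\begin{thm}\label{fur}
The ball $\Db$ is the universal strongly proximal minimal flow of $G$, and also its universal proximal minimal flow.
\end{thm}

Let $M$ be the universal minimal flow of $\R$, with the action written $m+t$. Let $G_\xi$ be the stabilizer of a point at infinity and let $c$ be the Busemann cocycle on $G/G_\xi$. The \emph{completed suspension} $S(M)$ is the completion of $G/G_\xi\times M$, where $G/G_\xi$ has the right uniform structure, with the action extending
\begin{equation}\label{action}
g(b,m)=\bigl(g\cdot b,\ m+c(g,b)\bigr).
\end{equation}

\begin{thm}\label{umf}
The universal minimal flow of $G$ is $S(M)$. Explicitly, it is $\Db\times M$ with the action \eqref{action}, where $c$ is given by \eqref{coc} below.
\end{thm}

The proofs in \cite[\S\S5--7]{Du} go through angle estimates, coprecompactness of $G_\xi$, Pestov's theorem that $\Isom(\cH)$ is extremely amenable \cite{Pe}, and an analysis of the fibers of the universal minimal flow. We keep the underlying idea, which is to start from points fixed by a horospherical subgroup, and dispense with these steps. In linear coordinates the action on $\Db\times M$ is visibly continuous. The universal map comes from a single extension by uniform continuity, and Theorem \ref{fur} is a corollary.

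\subsection{Automatic continuity}
The next theorem answered a question of Monod and Py \cite{MP}.

\begin{thm}\label{aut}
Every homomorphism from $\Isom(\H)$ or $\Isom(\cH)$ to a separable topological group is continuous.
\end{thm}

In \cite[\S4]{Du} this is reduced, by means of three point stabilizers, to Tsankov's theorem on $\OO(\cH)$ \cite{Ts}. That reduction is short, and the difficulty lies in Tsankov's theorem. Its proof uses ample topometric generics \cite{BBM}, the Gaussian construction, and automatic continuity for $\mathcal S_\infty$ and for the group of measure preserving transformations. Later proofs \cite{Sa,Ma,RSu} derive it from general criteria for metric structures.

Section \ref{secaut} replaces both the reduction and Tsankov's theorem by one argument, made of linear algebra, a diagonalization and the pigeonhole principle. Its first half adapts the method of Dixon, Neumann and Thomas for $\mathcal S_\infty$ \cite{DNT} and produces the pointwise stabilizer of a finite dimensional subspace. Its second half extends Duchesne's three stabilizers from points to subspaces. This extension is what makes generics unnecessary.

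\subsection{Minimality of the topology}

\begin{thm}\label{min}
Neither $\Isom(\H)$ nor $\Isom(\cH)$ has a Hausdorff group topology strictly coarser than the Polish one.
\end{thm}

Together with Theorem \ref{aut}, this shows that each group has only one separable Hausdorff group topology. In \cite[\S8]{Du} the hyperbolic case uses a classification of the equivariant compactifications of the boundary, and the Euclidean case uses Stojanov's minimality theorem for $\OO(\cH)$ \cite{St}. Section \ref{secmin} treats both groups in half a page, with neither ingredient.

\section{The hyperbolic space and its boundary}

\subsection{The linear model}
Let $V=\R e_0\oplus\cH$. Write $v_0$ for the $e_0$-coordinate of $v\in V$, and put
\[
(se_0+x,\,te_0+y)=st-\langle x,y\rangle,\qquad Q(v)=(v,v).
\]
Orthogonality in $V$ refers to this form. We have $\H=\{v;\ Q(v)=1,\ v_0>0\}$ and $\cosh d(x,y)=(x,y)$. The group $G$ consists of the invertible bounded operators preserving $Q$ and $\H$ \cite[Proposition 3.4]{BIM}. Since $\H$ spans $V$, the topology of $G$ is that of pointwise norm convergence on $V$.

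The stabilizer of $e_0$ is $K=\OO(\cH)$. For a closed subspace $L\subset\cH$, we regard $\OO(L)$ as the subgroup of $K$ acting trivially on $L^\perp$. If $Q(u)<0$, the reflection
\[
r_u(v)=v-2\frac{(v,u)}{Q(u)}\,u
\]
belongs to $G$ and depends continuously on $u$. Distinct points $x,y\in\H$ are exchanged by $r_{x-y}$.

Fix a unit vector $e_1\in\cH$ and set $\xi=e_0+e_1$, $\xi^-=e_0-e_1$ and $\cH_1=\{e_0,e_1\}^\perp$. Let $a_t\in G$ multiply $\xi$ by $e^t$, multiply $\xi^-$ by $e^{-t}$, and fix $\cH_1$ pointwise. The group $H_\xi=\{g\in G;\ g\xi=\xi\}$ is normalized by $a_t$.

\begin{lem}\label{horo}
The group $H_\xi$ is generated by $\OO(\cH_1)$ and the reflections $r_u$ with $u\perp\xi$. As a topological group, it is isomorphic to $\Isom(\cH)$.
\end{lem}

\begin{proof}
The group $H_\xi$ preserves the horosphere $\{x\in\H;\ (x,\xi)=1\}$. The reflections $r_u$ with $u\perp\xi$ act transitively on it, and the stabilizer of $e_0$ in $H_\xi$ is $\OO(\cH_1)$. This gives the first claim. The map $\nu(y)=e_0+y+\frac12\|y\|^2\xi$ is a homeomorphism from $\cH_1$ onto the horosphere, and $(\nu(y),\nu(y'))=1+\frac12\|y-y'\|^2$. So $H_\xi$ acts isometrically on $\cH_1$. Its image in $\Isom(\cH_1)$ is transitive and contains $\OO(\cH_1)$, hence is everything. Since the horosphere spans $V$, the action is faithful and the two topologies agree.
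\end{proof}

\subsection{The ball and its weak topology}
We identify $\Db$ with $\{b\in V;\ b_0=1,\ Q(b)\geq0\}$. The sphere $\partial\H=\{b\in\Db;\ Q(b)=0\}$ is weakly dense in $\Db$ and equals $K\xi$. For $g\in G$ and $b\in\Db$ we have $(gb)_0=(b,g^{-1}e_0)>0$, and we set
\begin{equation}\label{coc}
g\cdot b=\frac{gb}{(gb)_0},\qquad c(g,b)=\log\,(gb)_0 .
\end{equation}
This defines an action and a cocycle: $c(gh,b)=c(g,h\cdot b)+c(h,b)$. For $b\in\partial\H$, the function $x\mapsto\log(b,x)$ is the Busemann function of $b$ vanishing at $e_0$, so $c$ restricts to the Busemann cocycle on $\partial\H\simeq G/G_\xi$. The opposite sign is used in \cite{Du}. This is immaterial, since $M$ is isomorphic to its time reversal by uniqueness.

\begin{prop}\label{ball}
The action and the cocycle \eqref{coc} are continuous on $G\times\Db$, and the flow $\Db$ is minimal and strongly proximal.
\end{prop}

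\begin{proof}
For $v\in V$, the function $(gb,v)=(b,g^{-1}v)$ is jointly continuous in $g$ and $b$, because $\Db$ is bounded and $g\mapsto g^{-1}v$ is norm continuous. This proves continuity.

If $b\in\Db\setminus\{\xi^-\}$, then $(b,\xi^-)>0$ and $e^{-t}a_tb\to\frac12(b,\xi^-)\xi$, so $a_t\cdot b\to\xi$ as $t\to+\infty$. A probability measure $\mu$ has countably many atoms, so for some $k\in K$ the measure $k\mu$ has no atom at $\xi^-$. By dominated convergence, $a_nk\mu\to\delta_\xi$. Taking for $\mu$ a Dirac mass, we see that every orbit closure contains $\xi$, hence the dense set $K\xi$.
\end{proof}

The following fact goes back to Stojanov \cite{St}.

\begin{lem}\label{sphere}
Let $U$ be an identity neighborhood in $K$. There is an entourage of $\Db$ such that $\eta'\in U\eta$ whenever $\eta,\eta'\in\partial\H$ are close for this entourage.
\end{lem}

\begin{proof}
Take unit vectors $v_1,\dots,v_n\in\cH$ and $\delta>0$ such that $U$ contains every $k\in K$ moving each $v_j$ by at most $\delta$. Suppose that $|\langle\eta-\eta',v_j\rangle|\leq\delta^2/2$ for all $j$. If $\|\eta-\eta'\|\leq\delta$, a plane rotation of $\cH$ takes $\eta$ to $\eta'$ and moves every unit vector by at most $\delta$. Otherwise, $r_{\eta-\eta'}$ takes $\eta$ to $\eta'$ and moves $v_j$ by $2|\langle\eta-\eta',v_j\rangle|/\|\eta-\eta'\|\leq\delta$.
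\end{proof}

Conversely, by compactness, all elements of a small identity neighborhood of $G$ move the points of a given flow uniformly little. So the right uniform structure of $G/G_\xi$, whose basic entourages are the sets $\{(\eta,g\cdot\eta);\ \eta\in\partial\H,\ g\in U\}$, is the one induced by $\Db$. Therefore
\begin{equation}\label{susp}
S(M)=\Db\times M,
\end{equation}
with the action \eqref{action}, which is continuous by Proposition \ref{ball}.

\section{Automatic continuity}\label{secaut}

Fix $z\in\{0,\xi,e_0\}$ and let $\Gamma=\{g\in G;\ gz=z\}$. The three choices give $\Isom(\H)$, $\Isom(\cH)$ and $\OO(\cH)$, and in all cases $\OO(\cH_1)\subset\Gamma$. We prove that $\Gamma$ has the Steinhaus property of \cite{RSo}.

\begin{thm}\label{stein}
If $W=W^{-1}\subset\Gamma$ and $\Gamma=\bigcup_{j\geq1}g_jW$ with $g_j\in\Gamma$, then $W^{128}$ is an identity neighborhood in $\Gamma$.
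\end{thm}

We fix such a set $W$. The pigeonhole principle will be used in this form: any uncountable subset of $\Gamma$ contains distinct $g,h$ with $g^{-1}h\in W^2$.

Call a subspace $E\subset V$ \emph{admissible} if it has finite dimension, meets $\H$ and contains $z$. Then $V=E\oplus E^\perp$, and $-Q$ makes $E^\perp$ an infinite dimensional Hilbert space. The pointwise stabilizer $K_E\subset\Gamma$ of $E$ is the orthogonal group of $E^\perp$.

\subsection{One stabilizer}
The first lemma is the Hilbert space analogue of a lemma on overlapping symmetric groups in \cite{DNT}. See \cite{RR,Ts} for related arguments.

\begin{lem}\label{overlap}
Let $A,B,C\subset\cH$ be mutually orthogonal closed subspaces of infinite dimension. With $O_1=\OO(A\oplus B)$ and $O_2=\OO(B\oplus C)$, we have $\OO(A\oplus B\oplus C)=O_1O_2O_1O_2$.
\end{lem}

\begin{proof}
In a separable Hilbert space, a linear isometry between two closed subspaces of infinite codimension extends to an orthogonal operator. We use this three times.

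Let $g\in\OO(A\oplus B\oplus C)$. Choose an orthonormal sequence $d_1,b_1,d_2,b_2,\dots$ in $B$ with $b_m\perp gd_n$ for all $m,n$; each step imposes finitely many linear conditions. Let $D$ and $B_0$ be the closed spans of the $d_n$ and of the $b_n$. Take $h_1\in O_1$ with $h_1B_0=A\oplus B_0$. Then $h_1gD$ is orthogonal to $A\oplus B_0$, so it has infinite codimension in $B\oplus C$, as does $D$. Hence there is $h_2\in O_2$ such that $h_2h_1g$ fixes $D$ pointwise. Finally, take $h_3\in O_2$ with $h_3C=D$. The element $h_3^{-1}h_2h_1gh_3$ fixes $C$ pointwise, so it lies in $O_1$.
\end{proof}

The next proof combines the diagonal argument and the almost disjoint family of \cite{DNT} (see also \cite{RSo,Ts}) with the classical commutator trick of Anderson \cite{An}.

\begin{prop}\label{one}
There is an admissible subspace $E$ with $K_E\subset W^{40}$.
\end{prop}

\begin{proof}
Split $\cH_1$ as an orthogonal sum of infinite dimensional subspaces $L_1,L_2,\dots$ and let $\Pi=\prod_j\OO(L_j)\subset\Gamma$. For some $j$, the set $\Pi\cap g_jW$ projects onto $\OO(L_j)$. Indeed, if some $h_j\in\OO(L_j)$ were missed for every $j$, then $(h_j)_j\in\Pi$ would lie in no $g_jW$. Since $(g_jW)^{-1}(g_jW)=W^2$, the set $\Pi\cap W^2$ also projects onto $\OO(L_j)$.

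Identify $L_j$ with $L^2(\R)$. By pigeonhole, $W^2$ contains the translation $s\in\OO(L_j)$ by some $t>0$. Let $L=L^2([0,t])$, so that $L_j$ is the orthogonal sum of the $s^nL$, $n\in\mathbf Z$. Given $h\in\OO(L)$, put $p=\prod_{n\geq0}s^nhs^{-n}\in\OO(L_j)$ and lift it to $\tilde p\in\Pi\cap W^2$. As $s$ is supported on $L_j$, we get $h=psp^{-1}s^{-1}=\tilde ps\tilde p^{-1}s^{-1}$. Thus
\[
\OO(L)\subset W^8 .
\]

Extend an orthonormal basis $\Sigma$ of $L$ to an orthonormal basis $\Omega$ of $\cH_1$. Choose an uncountable family of infinite sets $\Sigma_\alpha\subset\Sigma$ with pairwise finite intersections. Let $\pi_\alpha\in\OO(\cH_1)$ be an involution permuting $\Omega$, which exchanges $\Sigma_\alpha$ with $\Omega\setminus\Sigma$ and fixes the other basis vectors. By pigeonhole, $w=\pi_\alpha\pi_\beta\in W^2$ for some $\alpha\neq\beta$. We have
\[
\Omega\setminus w\Sigma=\pi_\alpha\Sigma_\beta=(\Sigma_\beta\setminus\Sigma_\alpha)\cup\Delta,
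\]
where $\Delta=\pi_\alpha(\Sigma_\alpha\cap\Sigma_\beta)$ is a finite subset of $\Omega\setminus\Sigma$. So the three sets $\Sigma\setminus w\Sigma$, $\Sigma\cap w\Sigma$ and $w\Sigma\setminus\Sigma$ are infinite, and they partition $\Omega\setminus\Delta$. Apply Lemma \ref{overlap} to their closed spans. Here $O_1=\OO(L)\subset W^8$ and $O_2=w\OO(L)w^{-1}\subset W^{12}$. Hence $K_E\subset W^{40}$, where $E$ is spanned by $e_0$, $e_1$ and $\Delta$.
\end{proof}

\subsection{Three stabilizers}

\begin{lem}\label{move}
For every admissible $F$, there is $w\in W^2$ with $wF\cap F=\R z$.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_n$ be a basis of $F\cap z^\perp$ and let $f_1,\dots,f_n\in F^\perp$ be linearly independent. The operator
\[
Tv=\sum_j\bigl((v,u_j)f_j-(v,f_j)u_j\bigr)
\]
satisfies $(Tv,v)=0$ and $Tz=0$, so $e^{tT}\in\Gamma$. Since $Q$ is non-degenerate on $F$, the restriction $T|_F$ has kernel $\R z$, and its values lie in $F^\perp$. So $T$ induces an injection $\bar T\colon F/\R z\to V/F$. The map induced by $e^{tT}$ is $t\bar T+O(t^2)$, which is injective for $t$ in some interval $(0,\varepsilon)$. For such $t$ we have $e^{tT}F\cap F=\R z$. By pigeonhole, one of these $e^{tT}$ lies in $W^2$.
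\end{proof}

The next proposition is a linear form of the fact that two spheres which meet transversally still meet after a small perturbation. Stabilizers of points are used in this way in \cite[\S4]{Du}; see also \cite[Proposition 6.1]{MP}.

\begin{prop}\label{three}
Let $E_1,E_2,E_3$ be admissible, with $E_1\cap E_2=(E_1+E_2)\cap E_3=\R z$. Then $K_{E_1}K_{E_2}K_{E_3}$ is an identity neighborhood in $\Gamma$.
\end{prop}

\begin{proof}
Let $F=E_1+E_2$ and $g\in\Gamma$. For $v\in E_3$, the linear forms $(gv,\cdot)$ on $E_1$ and $(v,\cdot)$ on $E_2$ agree on $E_1\cap E_2=\R z$. So there is a unique linear map $p_g\colon E_3\to F$, depending continuously on $g$, such that
\[
p_gv-gv\perp E_1,\qquad p_gv-v\perp E_2\qquad(v\in E_3).
\]
Since $p_gz=z$ and $(p_gv,z)=(v,z)$, the quadratic form $q_g(v)=Q(p_gv)-Q(v)$ descends to $E_3/\R z$. For $g=1$, the map $p_1$ is the orthogonal projection to $F$, so $q_1(v)=-Q(v-p_1v)$. This is positive definite on $E_3/\R z$, because $F\cap E_3=\R z$. Hence $q_g\geq0$ for all $g$ in an identity neighborhood.

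For such $g$, choose a linear map $\ell\colon E_3\to F^\perp$ with $-Q(\ell v)=q_g(v)$, and put $\alpha=p_g+\ell$. Then
\[
Q(\alpha v)=Q(v)=Q(gv),\qquad \alpha v-gv\perp E_1,\qquad \alpha v-v\perp E_2\qquad(v\in E_3).
\]
Thus $\alpha v$ and $gv$ have the same component in $E_1$, and their components in the Hilbert space $E_1^\perp$ have the same length. The resulting linear isometry between finite dimensional subspaces of $E_1^\perp$ extends to $k_1\in K_{E_1}$, and $gv=k_1\alpha v$ for all $v\in E_3$. In the same way, $\alpha v=k_2v$ for some $k_2\in K_{E_2}$ and all $v\in E_3$. So $(k_1k_2)^{-1}g\in K_{E_3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stein}]
Take $E$ from Proposition \ref{one}. Lemma \ref{move}, applied to $E$ and then to $E+wE$, gives $w,w'\in W^2$ such that $E$, $wE$ and $w'E$ satisfy the hypothesis of Proposition \ref{three}. The identity neighborhood $K_E\,(wK_Ew^{-1})\,(w'K_Ew'^{-1})$ is contained in $W^{40+44+44}$.
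\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
This deduction is standard \cite[Proposition 2]{RSo}. Let $\varphi\colon\Gamma\to\Lambda$ be a homomorphism to a separable group and let $U$ be a symmetric open identity neighborhood in $\Lambda$. Countably many left translates of $U$ cover $\Lambda$, and the preimage of each lies in a left translate of $W=\varphi^{-1}(U^2)$. By Theorem \ref{stein}, $\varphi^{-1}(U^{256})$ is an identity neighborhood. As $U$ is arbitrary, $\varphi$ is continuous.
\end{proof}

\section{The universal minimal flow}

\begin{lem}\label{fix}
Every $G$-flow $X$ contains a point fixed by $H_\xi$.
\end{lem}

\begin{proof}
By the Gromov--Milman theorem, $K$ fixes some $x\in X$. Let $y$ be a cluster point of $a_tx$ as $t\to+\infty$. The group $\OO(\cH_1)$ commutes with $a_t$, so it fixes $y$. Now let $u\perp\xi$ with $Q(u)<0$. Since $a_t\cdot e_0\to\xi$ in norm, the vectors $u_t=u-(u,a_t\cdot e_0)\,e_0$ converge to $u$, and they are orthogonal to $a_te_0$. For large $t$, the reflection $r_{u_t}$ therefore lies in $a_tKa_t^{-1}$ and fixes $a_tx$. In the limit, $r_uy=y$. We conclude by Lemma \ref{horo}.
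\end{proof}

\begin{proof}[Proof of Theorem \ref{umf}]
By \eqref{susp}, we have to show that $Y=\Db\times M$ is minimal and maps equivariantly to every $G$-flow.

A non-empty closed invariant subset of $Y$ meets $\{\xi\}\times M$, because $\Db$ is minimal. It contains $\{\xi\}\times M$, because $a_t(\xi,m)=(\xi,m+t)$. Applying $K$, we see that it contains the dense set $\partial\H\times M$. So $Y$ is minimal.

Let $X$ be a $G$-flow. The set of $H_\xi$-fixed points is compact, non-empty by Lemma \ref{fix}, and invariant under the $a_t$. So there is a continuous map $f$ from $M$ to this set with $f(m+t)=a_tf(m)$. Define
\[
\Phi(k\xi,m)=kf(m)\qquad(k\in K,\ m\in M).
\]
This depends only on $k\xi$, since $H_\xi$ fixes $f(m)$, and $\Phi(k\eta,m)=k\Phi(\eta,m)$ for all $\eta\in\partial\H$. Elements of $K$ near the identity move the points of $X$ uniformly little. Hence, by Lemma \ref{sphere}, the map $\eta\mapsto\Phi(\eta,\cdot)$ is uniformly continuous from $\partial\H\subset\Db$ to the space $C(M,X)$ with uniform convergence. This space is complete, so $\Phi$ extends to a continuous map $Y\to X$.

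It is enough to check equivariance on $\partial\H\times M$. Let $g\in G$ and $\eta=k\xi$, and write $g\cdot\eta=k'\xi$ and $t=c(g,\eta)$, with $k,k'\in K$. Then $gk\xi=e^tk'\xi=k'a_t\xi$, so $gk\in k'a_tH_\xi$ and
\[
g\Phi(\eta,m)=gkf(m)=k'a_tf(m)=k'f(m+t)=\Phi(g\cdot\eta,m+t).\qedhere
\]
\end{proof}

\begin{rem}
Our definition of $S(M)$ is the one in the introduction of \cite{Du}. A second description is given in \cite[\S7]{Du}, through the quotient uniform structure on $(G\times M)/G_\xi$. It needs a small correction. The map $(g,m)\mapsto(g\cdot\xi,m+c(g,\xi))$ is not uniformly continuous on $G\times M$: taking $g=a_t$ would show that the flow $M$ is equicontinuous, which it is not. Taking the quotient of $K\times M$ instead gives the uniform structure used here.
\end{rem}

\section{The universal strongly proximal minimal flow}

The argument is the usual one showing that abelian groups have no non-trivial proximal minimal flow \cite[Chapter II]{Gl}.

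\begin{proof}[Proof of Theorem \ref{fur}]
By Proposition \ref{ball}, it suffices to show that $\Db$ maps equivariantly to any proximal minimal flow $X$. Let $\Phi\colon Y\to X$ be given by Theorem \ref{umf}. For $s\in\R$, the homeomorphism $R_s(b,m)=(b,m+s)$ of $Y$ commutes with $G$. So the closed set $\{y\in Y;\ \Phi(R_sy)=\Phi(y)\}$ is $G$-invariant. It is not empty: given $y\in Y$, proximality provides a net $(g_i)$ such that $g_i\Phi(y)$ and $g_i\Phi(R_sy)$ have the same limit, and any cluster point of $(g_iy)$ belongs to the set. By minimality, the set is all of $Y$. Thus $\Phi(b,\cdot)$ is constant on $\R$-orbits, hence on $M$, and $\Phi$ factors through $\Db$.
\end{proof}

\section{Minimality of the group topologies}\label{secmin}

Let $X=\H$ with origin $o=e_0$, or $X=\cH$ with origin $o=0$. For $x\neq o$, let $\theta(x)$ be the unit vector in the direction of the $\cH$-component of $x$. For non-zero $u\in\cH$, the reflection $r_u$ acts on $X$, and it fixes $x$ if $u\perp\theta(x)$. With $a=d(o,x)$ and $b=d(o,y)$, the law of cosines reads
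\[
\begin{aligned}
d(x,y)^2&=(a-b)^2+ab\,\|\theta(x)-\theta(y)\|^2&&\text{in }\cH,\\
\cosh d(x,y)&=\cosh(a-b)+\tfrac12\sinh a\,\sinh b\,\|\theta(x)-\theta(y)\|^2&&\text{in }\H.
\end{aligned}
\]
So $\|\theta(x)-\theta(y)\|\to0$ when $x$ and $y$ go to infinity at bounded distance from each other.

Let $s_x$ be the geodesic symmetry at $x$. Since $gs_xg^{-1}=s_{gx}$, the stabilizer of $x$ is the centralizer of $s_x$. It is therefore closed in every Hausdorff group topology.

\begin{proof}[Proof of Theorem \ref{min}]
Let $\sigma$ be a Hausdorff group topology on $\Isom(X)$ coarser than the Polish one. As in the Euclidean case of \cite[\S8.2]{Du}, we first find a bounded neighborhood and then divide it.

We claim that $Uo$ is bounded for some $\sigma$-neighborhood $U$ of the identity. Otherwise there is a net with $g_i\to1$ for $\sigma$ and $d(o,g_io)\to\infty$. Passing to a subnet, we may assume that $\theta(g_io)$ converges weakly to some $w\in\cH$. Fix a unit vector $u\perp w$ in $\cH$, and let $x\in X$ be arbitrary. Since $d(g_ix,g_io)$ is constant, $\theta_i=\theta(g_ix)$ also converges weakly to $w$. Hence $u_i=u-\langle u,\theta_i\rangle\theta_i$ converges to $u$ in norm, and $r_{u_i}\to r_u$ for the Polish topology, thus for $\sigma$. Now $r_{u_i}$ fixes $g_ix$, so $g_i^{-1}r_{u_i}g_i$ fixes $x$, and these elements converge to $r_u$ for $\sigma$. Therefore $r_u$ fixes every $x\in X$, which is absurd. This proves the claim.

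Fix $x\in X$ and choose $R$ with $d(hx,x)\leq R$ for all $h\in U$. For each $n\geq1$, the set of $g$ such that $(gs_xg^{-1}s_x)^n\in U$ is a $\sigma$-neighborhood of the identity. The isometry $gs_xg^{-1}s_x=s_{gx}s_x$ translates a geodesic line through $x$ by $2d(gx,x)$. So $d(gx,x)\leq R/(2n)$ on this neighborhood. All orbit maps are thus $\sigma$-continuous, and $\sigma$ is the Polish topology.
\end{proof}

\end{document}
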